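\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\bl}{\mathrm{bl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}
\title{A short proof of the limit theorems for the spatial
$\Lambda$-coalescent on a large torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barton, Etheridge \& V\'eber~(2010) found the limiting genealogy of a
well-separated sample from the spatial $\Lambda$-Fleming-Viot process on a large
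two-dimensional torus, in the presence of both small and large events. It is a
Kingman coalescent, a $\Lambda$-coalescent or a system of Brownian motions with
non-local coalescence. We give a short, self-contained proof of their two limit
theorems. The coalescence time of two lineages is read off from the Fourier
transform of one exact equation, and larger samples are handled by a first moment
bound. No estimates of entrance times or excursions are needed. The proof also
covers the intermediate rates of large events left open in the original work, and
removes a finiteness assumption from the $\Lambda$-coalescent limit.
\end{abstract}

\section{Introduction}
\label{intro}

The coalescent of Kingman~(1982) was derived for a population with no spatial
structure, but it also describes many populations that have one. If ancestral
lineages explore their habitat much faster than they find one another, then
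geography survives only as a change of timescale. Cox~(1989) made this precise for
coalescing random walks on a large torus, building on Cox \& Griffeath~(1986).
Cox \& Durrett~(2002) and Z\"ahle et al.~(2005) did so for the two-dimensional
stepping stone model, and Heuer \& Sturm~(2013) allowed multiple mergers within
demes.

For a population living in a continuum, the corresponding results are the two main
theorems (Theorems~3.3 and~3.7) of Barton, Etheridge \& V\'eber~(2010), a paper
that we shall call BEV. In their model, lineages on a torus of side $L$ jump and
merge through small events, with radii of order one, and rarer large events, with
radii of order roughly $L^\alpha$. When $\alpha<1$ the genealogy converges to
Kingman's coalescent, on a timescale that the large events may shorten. When the
radii are proportional to $L$, other limits appear.

The proof in BEV follows the paths of the lineages. A local central limit theorem
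gives the time that a pair needs to come within range of a common event. Estimates
on excursions, obtained by Skorohod embedding, show that coalescence follows soon
afterwards, and a case analysis shows that the other lineages are then far away.
This takes three sections and two appendices, with several steps referred to
Cox \& Durrett~(2002) and Cox \& Griffeath~(1986, 1990). Etheridge \&
V\'eber~(2012) use the same approach to treat recombination, and we know of no
other proof. The more recent methods of Oliveira~(2013) and Beltr\'an et al.~(2019)
concern walks on finite graphs that are independent until they meet and then merge
at once. Here lineages are dependent, and they may merge on either of two spatial
scales.

Our aim is to give a much shorter proof. It rests on two observations. First, the
Laplace transform of the coalescence time of two lineages solves the resolvent
equation of two \emph{independent} lineages, with one source term for each kind of
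event. The sources are unknown and need not be positive, but each is localised and
has $L^1$ norm at most three times its integral. To the accuracy required, only the
two integrals matter, and these are fixed by two linear equations. Second, the
system of $n$ lineages killed at its first merger is symmetric with respect to
Lebesgue measure. A bound on its initial density therefore persists, and one
integration shows that when two lineages merge the others are far away.

Several of our tools are borrowed. Equations for the probability of identity go
back to Mal\'ecot~(1948), and Barton, Kelleher \& Etheridge~(2010) derive one for a
variant of the present model. The work closest in method to ours is Cox~(2010), who
replaces local limit theorems by Fourier sums to study the hitting time of a point
by a random walk on the discrete torus. He starts from the expression of its Laplace
transform as a ratio of Green functions. That identity is not available here, and
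our first observation takes its place. Our passage from two lineages to $n$ is the
argument of Cox \& Griffeath~(1986) and Cox~(1989), written in Laplace transforms.
First moment bounds under a stationary law are used to exclude nearly simultaneous
meetings by Oliveira~(2013). In Lemma~\ref{lem gauss} we use the classical fact,
usually attributed in one dimension to Ibragimov~(1956), that unimodality turns weak
convergence into convergence in total variation. Finally, the plan of
Section~\ref{alpha=1}, which is to follow the lineages from one large event to the
next, comes from BEV. We assume no result from any of these papers.

The model is recalled in Section~\ref{model}, and the two theorems are stated in
Section~\ref{results}. Section~\ref{estimates} collects three elementary lemmas,
which are proved in Appendix~\ref{appendix}. The theorems themselves are proved in
Sections~\ref{alpha<1} and~\ref{alpha=1}.

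\section{The model}
\label{model}

The limit theorems concern only the genealogical process, which is a jump process
with bounded rates. We shall not need, or revisit, the construction of the forwards
in time process given in BEV.

Let $\T(L)=\R^2/L\Z^2$, and write $|x|$ for the distance from $x$ to the origin and
$B(z,r)$ for a closed ball. Fix $R<\infty$. For $\star\in\{s,B\}$, let
$\eta^\star(dr,du)=\nu_r^\star(du)\mu^\star(dr)$ be a $\sigma$-finite measure on
$(0,R]\times[0,1]$ such that
\[
0<\int r^2u\,d\eta^\star<\infty .
\]
Let $\psi_L>0$ and $\rho_L\in(0,\infty]$ satisfy
$\log\psi_L/\log L\to\alpha\in(0,1]$ and $\rho_L\to\infty$. These assumptions follow
from those of BEV. (If $\rho_L\equiv\infty$, then $\eta^B$ plays no part.)

An \emph{event} is a pair $(\Delta,u)$, where $\Delta$ is a ball in $\T(L)$ and
$u\in[0,1]$. Events occur according to a Poisson point process with intensity
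$dt\otimes M$, where $M=M_s+M_B$ has two parts.
\begin{itemize}
\item \textbf{Small events.} $M_s$ is the image of $dz\otimes\eta^s$ under
$(z,r,u)\mapsto(B(z,r),u)$.
\item \textbf{Large events.} $M_B$ is the image of
$(\rho_L\psi_L^2)^{-1}dz\otimes\eta^B$ under $(z,r,u)\mapsto(B(z,\psi_Lr),u)$.
\end{itemize}
The state of the genealogical process $\A^L$ is a partition of $\{1,\ldots,n\}$
whose blocks, the \emph{lineages}, are labelled by points of $\T(L)$. An event
$(\Delta,u)$ \emph{affects} each lineage in $\Delta$ independently with probability
$u$. The affected lineages, if there are any, become a single block with a label
drawn uniformly from $\Delta$.

Two properties are immediate. The process is \emph{consistent}: the lineages of a
subsample follow the same dynamics. Moreover, lineages move independently until two
of them are close enough to lie in the ball of one event.

\begin{notn}\label{notation}
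We write $\bl(A)$ for the partition obtained by erasing the labels of $A$, and
$\wp_n(\mathbf{x})$ for the partition into singletons with labels
$\mathbf{x}=(x_1,\ldots,x_n)$. The time of the first merger is $\tau$, and $\xi(t)$
is the vector of labels at time $t<\tau$. Given an event $(\Delta,u)$, we put
$u_i=u\mathbf{1}_\Delta(x_i)$ and let $S_if$ be the average of $f(\mathbf{x})$ over
$x_i\in\Delta$.
\end{notn}
If $k(\mathbf{x})$ denotes the total rate of mergers, the generator of $\xi$ killed
at time $\tau$ is
\begin{equation}\label{generator}
\G f=\sum_{i=1}^n\int u_i\prod_{j\neq i}(1-u_j)\,(S_if-f)\,dM-kf .
\end{equation}

\section{The genealogy of a well-separated sample from a large torus}
\label{results}

We say that a collection of labels is \emph{$K$-separated} if their pairwise
distances are at least $L/(\log L)^K$. The samples in BEV are $1$-separated. Set
\[
\sigma_\star^2=\frac{\pi}{2}\int r^4u\,d\eta^\star,\qquad
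\kappa_\star=\pi^2\int r^4u^2\,d\eta^\star,\qquad
b_L=\frac{\psi_L^2}{\rho_L},\qquad D_L=\sigma_s^2+b_L\sigma_B^2 .
\]
The constants $\sigma_\star^2$ are those of BEV, and $D_L$ is the variance per unit
time of each coordinate of a lineage.

Suppose first that $\alpha<1$. An electrical analogy suggests the timescale. To
bring the separation of two lineages down from $L$ to $\psi_L$, one must cross an
annulus of resistance $\log(L/\psi_L)/(2\pi D_L)$. Two routes to coalescence are
then open in parallel. One is a large event, with conductance $b_L\kappa_B$. The
other is a descent to distance one by small jumps, with conductance
$2\pi\sigma_s^2/\log\psi_L$. Multiplying the total resistance by the area of the
torus leads us to define
\begin{equation}\label{timescale}
\vp_L=L^2\left(\frac{\log(L/\psi_L)}{2\pi D_L}+\frac{1}{\Gamma_L}\right),
\qquad\mbox{where}\quad
\Gamma_L=b_L\kappa_B+\frac{2\pi\sigma_s^2}{\log\psi_L}.
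\end{equation}
Throughout, convergence of processes means weak convergence in the Skorohod
topology as $L\to\infty$.

\begin{thm}\label{thm kingman}
Suppose that $\alpha<1$. Fix $n\geq2$ and $K\geq1$, and start $\A^L$ from
$\wp_n(\mathbf{x}_L)$, where $\mathbf{x}_L$ is $K$-separated. Then
$\bl(\A^L(\vp_L\,\cdot))$ converges to Kingman's coalescent started from $n$
singletons.
\end{thm}

\begin{remark}
From (\ref{timescale}) we obtain
\[
\frac{\vp_L}{L^2\log L}\sim
\begin{cases}
\dfrac{1-\alpha}{2\pi(\sigma_s^2+b_L\sigma_B^2)}
 &\mbox{if } b_L\log L\to\infty,\\[3mm]
\dfrac{1-\alpha}{2\pi\sigma_s^2}+\dfrac{\alpha}{2\pi\sigma_s^2+\alpha\gamma\kappa_B}
 &\mbox{if } b_L\log L\to\gamma\in[0,\infty),
\end{cases}
\]
and $\vp_L$ may be replaced in the theorem by any equivalent sequence. The first
line gives the first two cases of Theorem~3.3 of BEV. In their third case,
$\psi_L^4/\rho_L$ is bounded or $L^2\log L/\rho_L\to0$, so that $\gamma=0$ and
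$\vp_L\sim L^2\log L/(2\pi\sigma_s^2)$. The remaining cases were left open in their
Remark~6.8. In particular, the limiting coalescence time is exponential even when
$0<\gamma<\infty$, contrary to what is anticipated there.
\end{remark}

Now suppose that $\psi_L=cL$ for some $c>0$. If space is measured in units of $L$
and time in units of $\rho_L$, the intensity of large events no longer depends on
$L$. It is the image $\bar M$ of $c^{-2}dz\otimes\eta^B$ under
$(z,r,u)\mapsto(B(z,cr),u)$, with $z\in\T(1)$. Let $V_r$ be the area of a ball of
radius $r$ in $\T(1)$.

\begin{defn}
For $v\geq0$, let $\bar\A^{v,c}$ be the process of labelled partitions whose
lineages are subject to events with intensity $dt\otimes\bar M$, and otherwise
follow independent Brownian motions on $\T(1)$ with variance $v\sigma_s^2$ per
coordinate and per unit time.
\end{defn}

\begin{defn}
For $\beta\geq0$, let $\Lambda^{(\beta,c)}$ be the coalescent in which, when there
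are $m$ blocks, each set of $j\geq2$ blocks merges at rate
\[
c^{-2}\int(uV_{cr})^j(1-uV_{cr})^{m-j}\,d\eta^B+\beta\mathbf{1}_{\{j=2\}} .
\]
\end{defn}

\begin{thm}\label{thm large}
Suppose that $\psi_L=cL$, and fix $n,K\geq1$. In $(b)$ and $(c)$, start $\A^L$ from
$\wp_n(\mathbf{x}_L)$, where $\mathbf{x}_L$ is $K$-separated, and start the limit
from $n$ singletons.

\noindent$(a)$ Suppose that $\rho_L/L^2\to v\in[0,\infty)$. Start $\A^L$ from
$\wp_n(L\mathbf{x})$, where $x_1,\ldots,x_n\in\T(1)$ are distinct. Then
$\A^L(\rho_L\,\cdot)$, with its labels divided by $L$, converges to $\bar\A^{v,c}$
started from $\wp_n(\mathbf{x})$.

\noindent$(b)$ If $\rho_L/L^2\to\infty$ and
$2\pi\sigma_s^2\rho_L/(L^2\log L)\to\beta\in[0,\infty)$, then
$\bl(\A^L(\rho_L\,\cdot))$ converges to $\Lambda^{(\beta,c)}$.

\noindent$(c)$ If $\rho_L/(L^2\log L)\to\infty$, then
$\bl\big(\A^L\big(\frac{L^2\log L}{2\pi\sigma_s^2}\,\cdot\big)\big)$ converges to
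Kingman's coalescent.
\end{thm}
This is Theorem~3.7 of BEV, except that in $(b)$ we do not require $\mu^B$ to be
finite (compare their Remark~3.8).

\section{Some estimates for the motion of lineages}
\label{estimates}

In this section and the next, $\alpha<1$ and $L$ is large. We drop the subscript $L$
and write $\e=1/\log L$. The constants denoted by $C$, or implicit in $O(\cdot)$ and
$\asymp$, never depend on $L$, on the Fourier variable $p$ or on the initial labels.
Since $D\asymp1+b$, we have $1/\Gamma=O(\log L/D)$, and so
\begin{equation}\label{order}
\vp\asymp\frac{L^2}{\e D}.
\end{equation}
Let $Y$ be the displacement of a single lineage, lifted to $\R^2$.

\begin{lemma}\label{lem exponent}
We have $\E[e^{ip\cdot Y(t)}]=e^{-t\Psi(p)/2}$ with
$\Psi(p)=\Psi_s(p)+\rho^{-1}\Psi_B(\psi p)$, where
$\Psi_\star(p)=\sigma_\star^2|p|^2+O(|p|^4)$ and $\Psi_\star(p)\asymp|p|^2\wedge1$.
Consequently,
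\begin{equation}\label{exponent}
\Psi(p)=D|p|^2\big(1+O(\psi^2|p|^2)\big)\qquad\mbox{and}\qquad
\Psi(p)\geq C^{-1}D\,\big(|p|^2\wedge\psi^{-2}\big).
\end{equation}
\end{lemma}

The second lemma lets us exchange a fixed initial condition for one with a density,
at the price of a negligible delay.

\begin{lemma}\label{lem gauss}
Fix $n$ and $K$. Put $\ell=\e^{K+1}L$ and $t_0=\ell^2/D$, so that $t_0=o(\vp)$, and
let $Z_1,\ldots,Z_n$ be independent standard Gaussian vectors in $\R^2$. If $\A^L$
starts from $\wp_n(\mathbf{x})$, the total variation distance between the laws of
$\A^L(t_0)$ and $\wp_n(x_1+\ell Z_1,\ldots,x_n+\ell Z_n)$ tends to $0$, uniformly
over $K$-separated $\mathbf{x}$.
\end{lemma}

The third says that, until the first merger, the supremum of the density cannot
increase.

\begin{lemma}\label{lem density}
If $\xi(0)$ has a bounded density $f$ on $\T(L)^n$, then
$\prob[\xi(t)\in d\mathbf{x},\,\tau>t]\leq\|f\|_\infty\,d\mathbf{x}$ for every
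$t\geq0$.
\end{lemma}

\section{Proof of Theorem~\ref{thm kingman}}
\label{alpha<1}

Fix $\lambda>0$ and put $\theta=\lambda/\vp$. By (\ref{order}),
$\theta L^2\asymp\e D$.

\subsection{The coalescence time of a pair}

Let $h(x)=\E[e^{-\theta\tau}]$ for two lineages with initial separation
$x=x_1-x_2$.

\begin{propn}\label{prop pair}
For every $K\geq 1$, $h(x)\to1/(1+\lambda)$ uniformly over $|x|\geq\e^KL$.
\end{propn}

In the proof, $p$ ranges over $(2\pi/L)\Z^2$ and
$\hat f(p)=\int_{\T(L)}f(x)e^{-ip\cdot x}dx$. Comparison with integrals shows that,
uniformly in $1\leq a\leq L$,
\begin{equation}\label{sum}
\frac1{L^2}\sum_{0<|p|\leq1/a}\frac{1+O(a|p|)+O(\e)}{|p|^2}
=\frac{\log(L/a)}{2\pi}+O(1).
\end{equation}

\noindent\emph{Proof of Proposition \ref{prop pair}: }Let $g=1-h$, and let
$H=L^{-2}\int h$ be the mean of $h$.

\medskip\noindent\textbf{(i) The Fourier coefficients of $h$.}
Regard $h$ and $g$ as functions of $(x_1,x_2)$, and recall Notation~\ref{notation}.
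Conditioning on the first event to affect a lineage gives
\[
\theta h=\int\big\{u_1(1-u_2)(S_1h-h)+u_2(1-u_1)(S_2h-h)+u_1u_2\,g\big\}\,dM .
\]
Collecting the terms in $u_1u_2$, we can write this as
\[
\theta h-\sum_{i=1}^2\int u_i(S_ih-h)\,dM=w_s+w_B,\qquad
w_\star=\int u_1u_2\,(S_1g+S_2g-g)\,dM_\star .
\]
The sum on the left is the generator of two independent lineages applied to $h$. By
translation invariance, $w_\star$ is a function of $x_1-x_2$. Hence
\begin{equation}\label{fourier}
\big(\theta+\Psi(p)\big)\hat h(p)=\hat w_s(p)+\hat w_B(p).
\end{equation}

Put $a_s=1$ and $a_B=\psi$. The merger rates $k_\star=\int u_1u_2\,dM_\star$ are
$k_s=\kappa_s\varphi_s$ and $k_B=b\kappa_B\varphi_B$, where
\[
\varphi_\star(x)=\frac{1}{\kappa_\star a_\star^4}\int u^2\,
\mathrm{Leb}\big(B(0,a_\star r)\cap B(x,a_\star r)\big)\,d\eta^\star
\]
is a continuous probability density supported in $B(0,2Ra_\star)$. It is a mixture
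of convolution squares of indicators of discs. Its Fourier coefficients are
therefore non-negative, and Fej\'er's theorem allows us to sum them:
\begin{equation}\label{phi}
0\leq\hat\varphi_\star\leq1,\qquad\hat\varphi_\star(p)=1+O(a_\star|p|),\qquad
\frac1{L^2}\sum_p\hat\varphi_\star(p)=\varphi_\star(0)
=\|\varphi_\star\|_\infty=O(a_\star^{-2}).
\end{equation}

Let $q_\star=\int k_\star g$ and $q=q_s+q_B$. For each event, the functions $S_1g$,
$S_2g$ and $g$ are non-negative and have the same integral over
$\Delta\times\Delta$. It follows that $\int w_\star=q_\star$ and
$\int|w_\star|\leq3q_\star$. Since $w_\star$ vanishes outside $B(0,2Ra_\star)$,
\begin{equation}\label{source}
|\hat w_\star(p)|\leq3q_\star\qquad\mbox{and}\qquad
\hat w_\star(p)=q_\star\big(1+O(a_\star|p|)\big).
\end{equation}
At $p=0$, Equation (\ref{fourier}) reads
\begin{equation}\label{zero mode}
q=\theta L^2H=O(\e D).
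\end{equation}
For $p\neq0$ we have $\theta=O(\e D|p|^2)$, and so (\ref{exponent}),
(\ref{fourier}), (\ref{source}) and (\ref{zero mode}) give
\begin{equation}\label{h hat}
\hat h(p)=
\begin{cases}
\dfrac{q}{D|p|^2}\big(1+O(\psi|p|)+O(\e)\big)&\mbox{if }0<|p|\leq1/\psi,\\[3mm]
O(\e\psi^2)&\mbox{if }|p|>1/\psi.
\end{cases}
\end{equation}

\noindent\textbf{(ii) Far from the origin, $h$ is close to $H$.}
By Lemma~\ref{lem gauss} and the Markov property at time $t_0$, uniformly over
$|x|\geq\e^KL$,
\[
h(x)+o(1)=\E\big[h(x+\ell Z_1-\ell Z_2)\big]
=H+\frac1{L^2}\sum_{p\neq0}\hat h(p)\,e^{ip\cdot x-\ell^2|p|^2}.
\]
Note that $\psi\leq\ell$ and $q/D=O(\e)$. By (\ref{h hat}) and (\ref{sum}), the
terms with $|p|\leq1/\ell$ contribute $O(\e\log(L/\ell))=O(\e\log\log L)$. In the
others $\hat h(p)=O(\e\ell^2)$, and since
$L^{-2}\sum_pe^{-\ell^2|p|^2}=O(\ell^{-2})$ they contribute $O(\e)$. Thus
$h(x)=H+o(1)$.

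\medskip\noindent\textbf{(iii) The value of $H$.}
Let $y_\star=\int\varphi_\star g$, so that $q_s=\kappa_sy_s$ and
$q_B=b\kappa_By_B$. Applying Parseval's identity to
$\int\varphi_\star h=1-y_\star$, and using (\ref{sum}), (\ref{phi}) and
(\ref{h hat}), we obtain the two equations
\begin{equation}\label{two equations}
1-y_\star=H+\frac{q\log(L/\psi)}{2\pi D}+T_\star+O(\e),\qquad
T_\star=\frac1{L^2}\sum_{|p|>1/\psi}\hat\varphi_\star(p)\hat h(p).
\end{equation}
By (\ref{phi}) and (\ref{h hat}), $T_B=O(\e)$. We claim that
\begin{equation}\label{claim}
y_B=q/\Gamma+o(1).
\end{equation}
Given this, (\ref{two equations}) with $\star=B$, together with (\ref{timescale})
and (\ref{zero mode}), yields
\[
1=H+q\vp/L^2+o(1)=(1+\lambda)H+o(1),
\]
which proves the proposition.

To prove (\ref{claim}), we may pass to subsequences and assume that either
$b/\e\to\infty$ or $b=O(\e)$. In the first case, $y_B$ and $q/\Gamma$ both lie
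between $0$ and $q/(b\kappa_B)=O(\e(1+b)/b)$, which tends to $0$.

In the second case $q=O(\e)$, and hence $y_s=O(\e)$. We evaluate $T_s$ by splitting
$\hat h$ according to (\ref{fourier}). Since $|w_B|\leq2k_B$, (\ref{phi}) gives
$\|w_B\|_2=O(b/\psi)$. By Lemma~\ref{lem exponent},
$(\hat\varphi_s/\Psi)^2=O(|p|^{-4}+\hat\varphi_s)$. By the Cauchy-Schwarz
inequality, the contribution of $\hat w_B$ to $T_s$ is therefore at most
\[
C\|w_B\|_2\bigg(\frac1{L^2}\sum_{|p|>1/\psi}
\big(|p|^{-4}+\hat\varphi_s(p)\big)\bigg)^{1/2}=O(b/\psi)\,O(\psi)=O(\e).
\]
As for $\hat w_s$, the terms with $|p|>1$ contribute $O(q_s)=O(\e)$ by (\ref{phi})
and (\ref{source}). For $1/\psi<|p|\leq1$ we have
$\theta+\rho^{-1}\Psi_B(\psi p)=O(\e|p|^2)$, and so
\[
\frac{\hat\varphi_s(p)\hat w_s(p)}{\theta+\Psi(p)}
=\frac{q_s}{\sigma_s^2|p|^2}\big(1+O(|p|)+O(\e)\big).
\]
Using (\ref{sum}) with $a=1$ and $a=\psi$, and then subtracting the two equations
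(\ref{two equations}), we find
\[
y_B=T_s+O(\e)=\frac{q_s\log\psi}{2\pi\sigma_s^2}+O(\e).
\]
Hence $\Gamma y_B=q_B+q_s+O(\e/\log\psi)$. Since $1/\Gamma=O(\log\psi)$, this is
(\ref{claim}).$\hfill\square$

\subsection{From pairs to Kingman's coalescent}
\label{many}

Start from $n\geq2$ lineages with $K$-separated labels, and put $K'=n(K+1)+1$. Let
$G$ be the event that $\tau<\infty$, that exactly two lineages merge at time $\tau$,
and that the labels of $\A^L(\tau)$ are $K'$-separated. All the limits below are
uniform in the initial labels.

\begin{lemma}\label{lem far}
$\E[e^{-\theta\tau};G^c]\to0$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{lem far}: }By Lemma~\ref{lem gauss} and the
Markov property, we may start instead from the labels $x_i+\ell Z_i$, whose joint
density on $\T(L)^n$ is $O(\ell^{-2n})$. Let $\delta=\e^{K'}L$, which exceeds
$2R\psi$ for large $L$. Suppose that the event at time $\tau$ affects lineages $i$
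and $j$, and that just before it every pair $\{i',j'\}\neq\{i,j\}$ is more than
$2\delta$ apart. Then no third lineage is affected, and the new label is within
$\delta$ of the two old ones, so $G$ occurs. Events affecting both $i$ and $j$
happen at rate $(k_s+k_B)(x_i-x_j)$. Integrating this rate over time and using
Lemma~\ref{lem density},
\[
\E[e^{-\theta\tau};G^c]\leq\frac{C}{\theta\ell^{2n}}
\sum_{\{i,j\}\neq\{i',j'\}}\int_{\T(L)^n}(k_s+k_B)(x_i-x_j)\,
\mathbf{1}_{\{|x_{i'}-x_{j'}|\leq2\delta\}}\,d\mathbf{x}.
\]
Under the uniform law on $\T(L)^n$, the two differences are independent and uniform,
even if the pairs overlap. As $\int(k_s+k_B)=\kappa_s+b\kappa_B=O(D)$, the
right-hand side is at most
\[
C\Big(\frac L\ell\Big)^{2n}\frac{D}{\theta L^2}\,\frac{\delta^2}{L^2}
=O\big(\e^{-2n(K+1)-1+2K'}\big)=O(\e).
\]
$\hfill\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm kingman}: }Let $\tau_{ij}$ be the
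coalescence time of lineages $i$ and $j$, and set
\[
N=\binom n2,\qquad z_{ij}=\E\big[e^{-\theta\tau};G,\,\tau=\tau_{ij}\big],\qquad
z=\sum_{i<j}z_{ij}.
\]
By consistency, Proposition~\ref{prop pair} applies to the pair $\{i,j\}$ at time
$0$. On $G\cap\{\tau<\tau_{ij}\}$, it applies again at time $\tau$ with $K'$ in
place of $K$. The strong Markov property and Lemma~\ref{lem far} therefore give
\[
\frac1{1+\lambda}+o(1)=\E\big[e^{-\theta\tau_{ij}}\big]
=z_{ij}+\frac{z-z_{ij}}{1+\lambda}+o(1),
\]
that is, $\lambda z_{ij}+z\to1$. Summing over pairs shows that $z\to N/(\lambda+N)$,
and so
\[
z_{ij}\to\frac1{\lambda+N}=\int_0^\infty e^{-\lambda t}e^{-Nt}\,dt
\qquad\mbox{for every }\lambda>0.
\]
The $N$ limiting measures $e^{-Nt}dt$ have total mass one. By the continuity theorem
for Laplace transforms, $\prob[G]\to1$, and $\tau/\vp$ and the merging pair converge
jointly to an $\mathrm{Exp}(N)$ variable and an independent uniformly chosen pair.
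This is the first step of Kingman's coalescent.

We now iterate. The convergence holds for every $n$ and $K$, uniformly in the
initial labels, and with probability tending to one the step ends in a
$K'$-separated state. By the strong Markov property and induction, the successive
holding times and partitions converge jointly to those of Kingman's coalescent. The
limiting holding times are positive, so this implies convergence in the Skorohod
topology.$\hfill\square$

\section{Proof of Theorem~\ref{thm large}}
\label{alpha=1}

Let $\tilde\A^L$ be the genealogical process with small events only.
Sections~\ref{estimates} and~\ref{alpha<1} apply to it (take $\rho=\infty$ and
$\psi=\sqrt L$ there), with timescale $\tilde\vp=L^2\log L/(2\pi\sigma_s^2)$. Put
$\omega=n\int\pi r^2u\,d\eta^B$. Since $V_{cr}\leq\pi c^2r^2$, large events affect
at least one lineage of $\A^L$ at rate at most $\omega/\rho_L$.

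\medskip\noindent\textbf{Case $(c)$.}
The processes $\A^L$ and $\tilde\A^L$ can be coupled to agree up to time
$t\tilde\vp$, except with probability at most $\omega t\tilde\vp/\rho_L\to0$. The
result follows from Theorem~\ref{thm kingman}.

\medskip
For the other two cases, let $\G^B$ be the generator on $\T(1)$-labelled partitions
corresponding to events with intensity $\bar M$. Then $Q=I+\omega^{-1}\G^B$ is a
Markov kernel that does not depend on $L$. In units of $L$ for space and $\rho_L$
for time, we can construct $\A^L$ by running $\tilde\A^L$ and applying $Q$ whenever
an independent Poisson clock of rate $\omega$ rings. The same clock and kernel
produce $\bar\A^{v,c}$ from independent Brownian motions.

We need two properties of $Q$. First, distinct labels almost surely stay distinct,
because a new label has a density. Second, $Qf$ is continuous in the labels whenever
$f$ is. Indeed, for fixed $(r,u)$, the integral over the centre $z$ in $\G^Bf$ is
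continuous because the boundary of a ball has measure zero. It is bounded by
$2n\pi r^2u\|f\|_\infty$, so dominated convergence applies to the integral against
$\eta^B$.

\medskip\noindent\textbf{Case $(a)$.}
Suppose that the rescaled initial states converge to a state with distinct labels.
By Donsker's theorem, independent lineages subject only to small events converge,
after rescaling, to independent Brownian motions with variance $v\sigma_s^2$. Planar
Brownian motion does not hit points, so on a bounded time interval these motions
stay a positive distance apart (trivially so if $v=0$). With probability tending to
one, the rescaled independent lineages therefore stay more than $2R/L$ apart, and on
this event they can be taken to coincide with those of $\tilde\A^L$. Hence the
rescaled $\tilde\A^L$ has the same limit, locally uniformly in time.

Now condition on the clock. The path before the first ring converges. By the
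continuity of $Q$, it does so jointly with the state just after the ring, and the
limit of that state has distinct labels. By Skorohod's representation theorem, we
can apply the previous paragraph again from this state. A bounded interval contains
finitely many rings, and so $(a)$ follows by induction.

\medskip\noindent\textbf{Case $(b)$.}
Start from $m\leq n$ lineages with $K$-separated labels, and put $N=\binom m2$. Let
$\zeta\sim\mathrm{Exp}(\omega)$ be the first ring of the clock. Let $\tau$, $\xi$,
$\G$ and $k$ refer to $\tilde\A^L$, in the original units. We study the step that
ends at time $\tau\wedge\rho_L\zeta$.

Since $\rho_L/\tilde\vp\to\beta$, Section~\ref{many} shows that $\tau/\rho_L$
converges to an $\mathrm{Exp}(\beta N)$ variable, which is infinite if $\beta N=0$.
It also shows that, asymptotically, the merger involves an independent uniformly
chosen pair and leaves a $K'$-separated state. As $\zeta$ is independent of
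$\tilde\A^L$, this describes the step on $\{\tau<\rho_L\zeta\}$.

On $\{\rho_L\zeta<\tau\}$ we need the law of the labels at the ring. Let
$\chi(\mathbf{x})=\exp(i\sum_jp_j\cdot x_j)$, where the $p_j\in(2\pi/L)\Z^2$ are not
all zero. The generator of independent lineages multiplies $\chi$ by $-\Phi$, where
$\Phi=\frac12\sum_j\Psi_s(p_j)\geq C^{-1}L^{-2}$. Moreover,
$\int u_i\big(1-\prod_{j\neq i}(1-u_j)\big)dM_s$ is the rate at which lineage $i$
takes part in a merger, and so it is at most $k$. By (\ref{generator}),
$|\G\chi+\Phi\chi|\leq(2m+1)k$. Since $\E\int_0^\tau k(\xi(t))\,dt\leq1$, Dynkin's
formula gives, uniformly in $\theta>0$,
\[
\chi(\xi(0))=\E\int_0^\tau e^{-\theta t}(\theta-\G)\chi(\xi(t))\,dt
=(\theta+\Phi)\,\E\int_0^\tau e^{-\theta t}\chi(\xi(t))\,dt+O(1).
\]
The last expectation is therefore $O(L^2)$. Taking
$\theta=(\omega+\lambda)/\rho_L$ with $\lambda\geq0$, we obtain
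\[
\E\big[e^{-\lambda\zeta}\chi(\xi(\rho_L\zeta));\,\rho_L\zeta<\tau\big]
=\frac{\omega}{\rho_L}\,\E\int_0^\tau e^{-\theta t}\chi(\xi(t))\,dt
=O\Big(\frac{L^2}{\rho_L}\Big)\to0 .
\]
For $\chi\equiv1$, the left-hand side tends to $\omega/(\omega+\lambda+\beta N)$.
Hence the law of $(\zeta,\xi(\rho_L\zeta)/L)$, restricted to
$\{\rho_L\zeta<\tau\}$, converges weakly to
$\omega e^{-(\omega+\beta N)t}dt\otimes d\mathbf{x}$ on $\R_+\times\T(1)^m$.

By the continuity of $Q$, the state after the ring is obtained in the limit by
applying $Q$ to independent uniform labels. The resulting labels are distinct, so
the state of $\A^L$ after the ring is $1$-separated with probability tending to one.
An event $(B(z,cr),u)$ affects lineages with independent uniform labels
independently, each with probability $uV_{cr}$. A given set of $j\geq2$ blocks
therefore merges at the ring with limiting probability
\[
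\frac1{\omega c^2}\int(uV_{cr})^j(1-uV_{cr})^{m-j}\,d\eta^B .
\]
Thus the limiting step is a step of $\Lambda^{(\beta,c)}$, where a ring without a
merger counts as a jump from a partition to itself. The convergence holds along
every sequence of $K$-separated initial labels, and so it is uniform. We can now
iterate as at the end of Section~\ref{many}. The limiting holding times are positive
and have an infinite sum, and $(b)$ follows.$\hfill\square$

\appendix
\section{Proofs of the lemmas of Section \ref{estimates}}
\label{appendix}

\noindent\emph{Proof of Lemma \ref{lem exponent}: }Let $U$ and $U'$ be independent
and uniform on the unit disc. Small events with parameters $(r,u)$ affect a lineage
at rate $\pi r^2u\,d\eta^s$ and displace it by $r(U+U')$. For large events, the rate
is $\rho^{-1}\pi r^2u\,d\eta^B$ and the displacement is $\psi r(U+U')$. This gives
the formula for $\Psi$, with
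\[
\Psi_\star(p)=2\int\pi r^2u\,\E\big[1-\cos\big(rp\cdot(U+U')\big)\big]\,d\eta^\star .
\]
Each coordinate of $U+U'$ has variance $1/2$, and Taylor's formula gives the
expansion of $\Psi_\star$. This function is continuous and is positive away from
$0$. By the Riemann-Lebesgue lemma, it has a finite positive limit at infinity.
Hence $\Psi_\star(p)\asymp|p|^2\wedge1$. Finally, (\ref{exponent}) follows because
$\psi\geq1$ and $D\asymp1+b$.$\hfill\square$

\medskip
\noindent\emph{Proof of Lemma \ref{lem gauss}: }The labels start at least $\ell/\e$
apart. Since $\E|Y(t_0)|^2=2\ell^2$, Doob's inequality gives
\[
\prob\Big[\sup_{t\leq t_0}|Y(t)|\geq\frac{\ell}{3\e}\Big]\leq18\e^2 .
\]
As $\ell/(3\e)>2R\psi$, the displacements of the lineages up to time $t_0$ can be
coupled with independent copies of $Y$, and no merger occurs, except with
probability $O(\e^2)$. It remains to show that $Y(t_0)/\ell$ converges to $Z_1$ in
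total variation.

It converges in law, because $t_0\Psi(p/\ell)\to|p|^2$ by (\ref{exponent}). Apart
from an atom at the origin, its law is a mixture of convolutions of uniform laws on
centred discs, and so has a density $f_L$. This density is radially non-increasing.
Indeed, the convolution of the indicators of two centred discs is radially
non-increasing, and every radially non-increasing density is a mixture of such
indicators.

For $0<\delta<|y|$, the value $f_L(y)$ therefore lies between the averages of $f_L$
over the annuli $\{|y|<|z|<|y|+\delta\}$ and $\{|y|-\delta<|z|<|y|\}$. These
averages converge to those of the standard Gaussian density $\phi$. Letting
$\delta\to0$ shows that $f_L(y)\to\phi(y)$ for $y\neq0$. The total variation
distance equals $\int(\phi-f_L)^+$, which tends to $0$ by dominated
convergence.$\hfill\square$

\medskip
\noindent\emph{Proof of Lemma \ref{lem density}: }For a fixed event, and bounded
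functions $f_1$ and $f_2$,
\[
\int f_1\,u_i\,S_if_2\,dx_i
=\frac{u}{\mathrm{Leb}(\Delta)}\int_\Delta f_1\,dx_i\int_\Delta f_2\,dx_i
\]
is symmetric in $f_1$ and $f_2$. The factor $\prod_{j\neq i}(1-u_j)$ in
(\ref{generator}) does not involve $x_i$, and the remaining terms of $\G$ are
multiplication operators. The bounded operator $\G$ is therefore symmetric with
respect to Lebesgue measure, and so is the sub-Markov semigroup $e^{t\G}$. For every
Borel set $F\subset\T(L)^n$,
\[
\prob[\xi(t)\in F,\,\tau>t]=\int f\,e^{t\G}\mathbf{1}_F\,d\mathbf{x}
=\int_Fe^{t\G}f\,d\mathbf{x}\leq\|f\|_\infty\,\mathrm{Leb}(F).
\]
$\hfill\square$

\begin{thebibliography}{99}
\bibitem{BEV} N.H. Barton, A.M. Etheridge and A. V\'eber (2010). A new model for
evolution in a spatial continuum. \emph{Electron. J. Probab.} 15, 162--216.
arXiv:0904.0210.
\bibitem{BKE} N.H. Barton, J. Kelleher and A.M. Etheridge (2010). A new model for
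extinction and recolonization in two dimensions: quantifying phylogeography.
\emph{Evolution} 64, 2701--2715.
\bibitem{BCL} J. Beltr\'an, E. Chavez and C. Landim (2019). From coalescing random
walks on a torus to Kingman's coalescent. \emph{J. Stat. Phys.} 177.
arXiv:1803.03199.
\bibitem{C89} J.T. Cox (1989). Coalescing random walks and voter model consensus
times on the torus in $\Z^d$. \emph{Ann. Probab.} 17, 1333--1366.
\bibitem{C10} J.T. Cox (2010). Intermediate range migration in the two-dimensional
stepping stone model. \emph{Ann. Appl. Probab.} 20, 785--805.
\bibitem{CD} J.T. Cox and R. Durrett (2002). The stepping stone model: new formulas
expose old myths. \emph{Ann. Appl. Probab.} 12, 1348--1377.
\bibitem{CG86} J.T. Cox and D. Griffeath (1986). Diffusive clustering in the two
dimensional voter model. \emph{Ann. Probab.} 14, 347--370.
\bibitem{CG90} J.T. Cox and D. Griffeath (1990). Mean field asymptotics for the
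planar stepping stone model. \emph{Proc. London Math. Soc.} 61, 189--208.
\bibitem{EV} A.M. Etheridge and A. V\'eber (2012). The spatial
$\Lambda$-Fleming-Viot process on a large torus: genealogies in the presence of
recombination. \emph{Ann. Appl. Probab.} 22, 2165--2209.
\bibitem{HS} B. Heuer and A. Sturm (2013). On spatial coalescents with multiple
mergers in two dimensions. \emph{Theor. Popul. Biol.} 87. arXiv:1209.5437.
\bibitem{I} I.A. Ibragimov (1956). On the composition of unimodal distributions.
\emph{Theory Probab. Appl.} 1, 255--260.
\bibitem{K} J.F.C. Kingman (1982). The coalescent. \emph{Stochastic Process. Appl.}
13, 235--248.
\bibitem{M} G. Mal\'ecot (1948). \emph{Les Math\'ematiques de l'H\'er\'edit\'e}.
Masson, Paris.
\bibitem{O} R.I. Oliveira (2013). Mean field conditions for coalescing random walks.
\emph{Ann. Probab.} 41, 3420--3461.
\bibitem{ZCD} I. Z\"ahle, J.T. Cox and R. Durrett (2005). The stepping stone model
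II: genealogies and the infinite sites model. \emph{Ann. Appl. Probab.} 15,
671--699.
\end{thebibliography}

\end{document}
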